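# Scope and breakdown of the inverted c-theorem in magnetized thermal states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropic c-functions of strips have been conjectured to increase towards the infrared in the charged, magnetized thermal states of holographic $\mathcal N=4$ Super-Yang-Mills (SYM) theory. We test this inverted c-theorem analytically in Einstein-Maxwell-Chern-Simons theory. We prove it for strips whose width lies along the magnetic field, on every static black brane, at arbitrary temperature, charge and field. For transverse strips it is false: in neutral states the c-function falls below $230\,T/\sqrt B$ times the central charge. A combination of the two orientations nevertheless increases in all neutral states. The chiral anomaly causes a second breakdown. For Chern-Simons coupling $|\gamma|>1$, which includes the $\mathcal N=4$ value, there are charged states in which both strip entropies have a first-order transition, so that both c-functions jump downwards.

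## 1 Introduction

The entanglement entropy of a strip depends on the state as well as on the theory, and so does the c-function built from it. In Lorentz-invariant vacua this function decreases towards the infrared (IR), in two dimensions [2] and in holographic theories [3]. Cartwright and Kaminski [1] found the opposite behavior in thermal states. They proved an increase for the Schwarzschild brane and observed it numerically for charged magnetic branes with $B/T^2\le500$, for both orientations of the strip. They suggested a general inverted c-theorem, valid in the presence of charge, magnetic field and chiral anomaly.

The main result of this paper is a proof of that theorem for a large class of anisotropic states, together with a disproof of the general statement. Let $c_\parallel$ and $c_\perp$ refer to strips whose width is along and across the field, and let $a_4$ be the central charge.

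1. On every static brane, $c_\parallel$ is strictly increasing. This covers all neutral branes at any Chern-Simons coupling $\gamma$, and all dyonic branes at $\gamma=0$.
2. On neutral branes, $\min c_\perp<230\,a_4T/\sqrt B$. Hence $c_\perp$ is not monotonic at strong field, for any $\gamma$.
3. A c-function $c_{\rm vol}$, built from the widths in all three directions, is strictly increasing on every neutral brane.
4. For $|\gamma|>1$ there are charged branes on which both $c_\parallel$ and $c_\perp$ jump downwards.

Since $\mathcal N=4$ SYM has $\gamma=2/\sqrt3$, the conjecture fails there for both orientations.

The closest earlier work is the following. Chu and Giataganas [4] expressed the slope of an anisotropic c-function as a bulk integral, which we use as eq. (3.10). Our task in static states is to determine its sign on backgrounds that are not known in closed form. Liu and Simovic [5] proved the increase for isotropic four-dimensional branes with a monotonic blackening factor. We know of no earlier proof for magnetic branes.

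Non-monotonic c-functions occur in other anisotropic models [6], and saturation of the transverse entropy in a magnetic background was reported in [7]. Kinks in the strip entropy are known in magnetized models with additional matter [8]. The special role of $|\gamma|=1$ was discovered by D'Hoker and Kraus [10] in the thermodynamics of these branes.

Section 2 fixes the definitions and section 3 the model. Section 4 derives the four results, and section 5 discusses what remains open. The longer arguments about the geometry are in appendix A.

## 2 Review of entanglement entropy and c-functions

### 2.1 Entanglement entropy

The magnetic field points along $x_3$. Consider a strip at $t=0$ whose width $\ell$ is measured along $x_3$ ($j={\parallel}$) or along $x_1$ ($j={\perp}$). Let $S_j(\ell)$ be $4G_5$ times its entanglement entropy per unit wall area. It is given by the extremal surface of least area [11,12]. As in [1], the surfaces share the symmetries of the strip and lie outside the horizon.

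We use three standard properties of this prescription.

- **(P1)** $S_j$ is concave, by strong subadditivity [13].
- **(P2)** Where $S_j$ is differentiable, $\sigma=\partial_\ell S_j$ equals the conserved momentum of the least surface along the width direction. This is the first variation formula.
- **(P3)** $\sigma\to\infty$ as $\ell\to0$. As $\ell\to\infty$, $\sigma\to\sigma_h=4G_5s$, where $s$ is the thermal entropy density.

### 2.2 c-functions

The c-functions of [1,3,4] are
$$
c_j(\ell)=a_4\,\frac{\ell^3\,\partial_\ell S_j}{\ell_0^3},\qquad \ell_0=\frac{2\sqrt\pi\,\Gamma(2/3)}{\Gamma(1/6)}=0.8623\ldots \tag{2.1}
$$
They tend to $a_4$ as $\ell\to0$ and, by (P3), to infinity as $\ell\to\infty$. The inverted c-theorem asserts that they increase in between.

## 3 Holographic model

### 3.1 Charged magnetic black branes

We use the action of [1] with unit AdS radius,
$$
\frac1{16\pi G_5}\left[\int d^5x\sqrt{-g}\left(R+12-\tfrac14F^2\right)-\frac\gamma6\int A\wedge F\wedge F\right].
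$$
Here $\gamma$ is the coupling called $k$ in [10]. The fields are
$$
\begin{aligned}
ds^2&=dr^2-e^{2N}dt^2+e^{2V}(dx_1^2+dx_2^2)+e^{2W}(dx_3+C\,dt)^2,\\
F&=B\,dx_1\wedge dx_2+2\,dr\wedge(E\,\mathbf e^0+P\,\mathbf e^3),
\end{aligned}\tag{3.1}
$$
where $B\ge0$ and $\mathbf e^0,\mathbf e^3$ is an orthonormal coframe in the $(t,x_3)$ plane.

By a *brane* we mean an asymptotically $AdS_5$ solution with a regular horizon at $r=0$, written in its rest frame. Thus $e^N\simeq2\pi Tr$ and $C=0$ at the horizon, while $C$, $N-V$ and $W-V$ vanish at infinity. A subscript $h$ denotes a horizon value, and a prime denotes $\partial_r$.

Define $a,w,\varpi,\omega$ by
$$
(\mathbf e^0)'=a\,\mathbf e^0+(\varpi-\omega)\,\mathbf e^3,\qquad(\mathbf e^3)'=w\,\mathbf e^3-(\varpi+\omega)\,\mathbf e^0,
$$
and set
$$
v=V',\quad H=2v+w,\quad\theta=a+H,\quad\delta=w-v,\quad\eta=a-w,\quad\beta=\tfrac12Be^{-2V},\quad b=\beta^2 .
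$$
The field equations [10] become
$$
\begin{aligned}
v'+\theta v&=4-\tfrac43b-\tfrac23(E^2-P^2),& \varpi'+\theta\varpi&=2EP+\omega\eta,\\
\delta'+\theta\delta&=2b-2P^2-2\omega\varpi,& E'+HE&=(2\gamma\beta+\omega-\varpi)P,\\
\eta'+\theta\eta&=2E^2+2P^2+4\omega\varpi,& P'+(2v+a)P&=(2\gamma\beta+\omega+\varpi)E,
\end{aligned}\tag{3.2}
$$
together with $b'=-4vb$ and the constraint
$$
aH+\tfrac13(H^2-\delta^2)+\varpi^2=6-b-E^2+P^2. \tag{3.3}
$$
They imply
$$
\begin{aligned}
H'&=aH-\tfrac13H^2-\tfrac23\delta^2-2P^2+2\varpi(\varpi-\omega),\\
a'+\theta a&=4+\tfrac23b+\tfrac43E^2+\tfrac23P^2+2\omega\varpi .
\end{aligned}\tag{3.4}
$$

These equations hold in any coframe. Write $\eta_\pm=\eta\pm2\varpi$. A boost with rapidity $\zeta(r)$ fixes $v$ and $a+w$, and acts by
$$
E\pm P\to e^{\pm\zeta}(E\pm P),\qquad\eta_\pm\to e^{\pm2\zeta}\eta_\pm,\qquad\omega\to\omega+\zeta'. \tag{3.5}
$$
Except in appendix A.3 we use the *normal frame* $\mathbf e^0=e^Ndt$, $\mathbf e^3=e^W(dx_3+C\,dt)$. In it,
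$$
a=N',\qquad w=W',\qquad\omega=\varpi=-\tfrac12e^{W-N}C'.
$$
We also put $k=2V+W$ and $\chi=Ce^{W-N}$. Then $H=k'$ and $\sigma_h=e^{k_h}$.

A brane is *static* if $C=P=0$. These are the branes with $\gamma\mu B=0$, where $\mu$ is the chemical potential. A static brane is *neutral* if also $E=0$.

### 3.2 General bounds on the geometry

**Light cones.** From (3.2),
$$
\eta_\pm'+(\theta\mp2\omega)\eta_\pm=2(E\pm P)^2 .
$$
Since $\eta_\pm\simeq1/r$ at the horizon, $\eta_\pm>0$ everywhere. Suppose a constant vector $\xi$ in the $(t,x_3)$ plane is null at some radius. At that radius $\partial_rg(\xi,\xi)=-2\eta_\pm\,\mathbf e^0(\xi)^2<0$, so the light cones widen outwards.

It follows that the horizon generator $\partial_t$ is timelike for all $r>0$ and on the boundary. In particular $|\chi|<1$. Also, a direction that is spacelike on the boundary is spacelike everywhere. Hence every asymptotically $AdS_5$ solution with a regular horizon can be written in its rest frame.

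**Expansion rates.** By (3.4), $e^{-N}H$ is non-increasing. It is positive near the boundary, so $H>0$. Eliminating $aH$ with (3.3) gives
$$
H'=6-b-E^2-P^2-\varpi^2-\tfrac23H^2-\tfrac13\delta^2. \tag{3.6}
$$
As $H(0)=0$, this implies $H<3$. The equation for $a$ in (3.4) then prevents $a$ from falling to $1$. Every brane therefore obeys
$$
0<H<3,\qquad a>1,\qquad|\chi|<1,\qquad b_h+E_h^2+\varpi_h^2\le6 . \tag{3.7}
$$

### 3.3 Extremal surfaces

A surface with momentum $\sigma$, turning point $r_*$ and both ends at $t=0$ has area $\sigma\ell+2\int_{r_*}I_j\,dr$. The integral runs up to the cutoff, and
$$
I_\perp=e^{-V}\sqrt{e^{2k}-\sigma^2},\qquad
I_\parallel=\sqrt{e^{-2W}(e^{2k}-\sigma^2)+e^{-2N}(p_t-C\sigma)^2}. \tag{3.8}
$$
Here $p_t$ is the momentum conjugate to $t$.

When $C\ne0$ the longitudinal surface does not stay in a slice of constant $t$. Reference [1] restricts it to such a slice, which amounts to dropping the last term in $I_\parallel$. Our results hold for both versions.

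On a static brane $p_t=0$ and $\sigma=e^{k(r_*)}$. With $A_\parallel=W$ and $A_\perp=V$, the width is
$$
\ell_j(\sigma)=2\int_0^\infty\frac{e^{-A_j}}{H}\bigg|_{k=\ln\sigma+y}\frac{dy}{\sqrt{e^{2y}-1}} . \tag{3.9}
$$
It tends to $0$ as $\sigma\to\infty$ and diverges as $\sigma\to\sigma_h$. Differentiation gives the formula of [4],
$$
\frac{d\ln(\sigma^{1/3}\ell_j)}{d\ln\sigma}=-\Big\langle\frac{Q_j}{H^2}\Big\rangle_j,\qquad
Q_\parallel=H'+\tfrac23H\delta,\quad Q_\perp=H'-\tfrac13H\delta. \tag{3.10}
$$
The average $\langle\cdot\rangle_j$ is weighted by the integrand of (3.9).

If $Q_j>0$ everywhere, then $\sigma\ell_j^3$ and $\ell_j$ both strictly decrease with $\sigma$. There is then one surface for each width, and $c_j$ is strictly increasing in $\ell$.

## 4 Results for c-functions in generic states

### 4.1 Monotonicity in static states

**Result 1.** *On every static brane, $c_\parallel$ is strictly increasing. The same is true of $c_\perp$ if $3b_h+E_h^2\le6$.*

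For static branes, (3.2) and (3.4) give
$$
\begin{gathered}
v'+\theta v=\tfrac23(6-2b-E^2),\qquad\delta'+\theta\delta=2b,\qquad\eta'+\theta\eta=2E^2,\\
H'=H\eta+2v\delta,\qquad E'=-HE,\qquad 3v=H-\delta .
\end{gathered}\tag{4.1}
$$
The integrating factor $e^{N+k}$ vanishes at the horizon, where $e^{N+k}\eta\to2\pi T\sigma_h$. Hence $\delta\ge0$ and $\eta>0$. Substituting in (3.10),
$$
Q_\parallel=H\eta+\tfrac23\delta(2H-\delta),\qquad Q_\perp=H\eta+\tfrac13\delta(H-2\delta). \tag{4.2}
$$

**The sign of $v$.** Let $(r_1,r_2)$ be a maximal interval on which $v>0$. On it, $6-2b-E^2$ is non-decreasing. This quantity cannot be negative at $r_1$, because $e^{N+k}v$ starts from zero there and becomes positive. So $e^{N+k}v$ is non-decreasing, and $r_2=\infty$.

Since $v\to1$ at infinity, there is exactly one such interval. Thus $v\le0$ on $(0,r_1)$ and $v>0$ beyond, and $b$ is largest at $r_1$. We conclude that
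$$
b\le3\quad\text{everywhere}. \tag{4.3}
$$
Moreover, $r_1=0$ if $2b_h+E_h^2<6$. This includes all neutral branes, since $E=0$ and $b_h=3$ give $v\equiv0$, which is not asymptotically $AdS_5$.

**Longitudinal strips.** For $r\ge r_1$ we have $\delta\le H$, so $Q_\parallel>0$ by (4.2). This proves the claim whenever $r_1=0$. Near-extremal dyonic branes can have $r_1>0$, and then the two terms of $Q_\parallel$ compete. Appendix A.1 proves that $Q_\parallel>0$ in that case too.

**Transverse strips.** If $B=0$, then $\delta=0$ and $Q_\perp>0$. Otherwise $3b_h+E_h^2\le6$ implies $r_1=0$, so $b$ and $E^2$ are non-increasing. Then
$$
(H-2\delta)'+\theta(H-2\delta)=2(6-3b-E^2)\ge0 .
$$
Hence $H\ge2\delta$, and $Q_\perp>0$. ∎

### 4.2 Transverse strips in a strong magnetic field

**Result 2.** *On every neutral brane with $B>0$ there is a width $\ell<4/\sqrt B$ at which*
$$
c_\perp(\ell)<230\,a_4\,\frac T{\sqrt B}. \tag{4.4}
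$$
*In particular, $c_\perp$ is not monotonic when $B/T^2\ge230^2$.*

Neutral branes were constructed numerically in [9]. Appendix A.2 shows that they exist with arbitrarily large $B/T^2$.

On a neutral brane $v>0$ and $H'>0$, so $e^{-V}/H$ decreases. By (3.9) there is one transverse surface for each width.

Using $b\le3$ and $0\le\delta\le H$ in (3.6) gives $H'\ge3-H^2$. Integrating with respect to $k$,
$$
H^2\ge3\left(1-e^{-2(k-k_h)}\right). \tag{4.5}
$$
Insert this and $V\ge V_h$ in (3.9), and substitute $u=e^{-y}$. The result is
$$
\ell_\perp(\sigma)\le\frac2{\sqrt3}\,e^{-V_h}\int_0^1\frac{du}{\sqrt{(1-u^2)(1-u^2\sigma_h^2/\sigma^2)}}=\frac2{\sqrt3}\,e^{-V_h}K(\sigma_h/\sigma), \tag{4.6}
$$
where $K$ is the complete elliptic integral as a function of the modulus.

It remains to express the horizon data through $B$ and $T$. By (4.3), $e^{-V_h}\le12^{1/4}/\sqrt B$. For $E=0$, eq. (4.1) gives $e^{N+k}\eta=2\pi T\sigma_h$. Integrating $(e^{N-W})'=\eta\,e^{N-W}$ from the horizon to the boundary yields
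$$
e^{W_h}=2\pi T\int_0^\infty e^{-(k-k_h)-(W-W_h)}\,dr . \tag{4.7}
$$
With $W\ge W_h$ and (4.5), the integral is at most $\pi/(2\sqrt3)$. So $e^{W_h}\le\pi^2T/\sqrt3$.

Now choose $\sigma=\sqrt2\,\sigma_h$, for which $K(1/\sqrt2)=1.8540\ldots$. Then (4.6) gives $\ell_\perp<4/\sqrt B$. Since $\sigma_he^{-3V_h}=e^{W_h-V_h}$,
$$
\frac{c_\perp}{a_4}\le\frac{8\sqrt2}{3\sqrt3}\,\frac{K(1/\sqrt2)^3}{\ell_0^3}\cdot\frac{12^{1/4}\pi^2}{\sqrt3}\,\frac T{\sqrt B}<230\,\frac T{\sqrt B}.
$$
For $B/T^2\ge230^2$, the function $c_\perp$ therefore starts at $a_4$, falls below $a_4$, and finally diverges. ∎

### 4.3 A c-function that remains monotonic

Compare strips of the three orientations at equal slope $\sigma=\partial_\ell S$, and define
$$
c_{\rm vol}(\sigma)=a_4\,\frac{\sigma\,\ell_\parallel(\sigma)\,\ell_\perp(\sigma)^2}{\ell_0^3}. \tag{4.8}
$$
This uses only boundary data. In an isotropic state it reduces to (2.1).

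**Result 3.** *On every static brane with $2b_h+E_h^2<6$, and so on every neutral brane, $c_{\rm vol}$ strictly increases from $a_4$ to infinity as $\sigma$ runs from the ultraviolet to the IR.*

On these branes $v>0$ and $H'>0$, so both $\ell_j(\sigma)$ are monotonic. Put $x=\delta/H$. By (3.10),
$$
-\frac{d\ln c_{\rm vol}}{d\ln\sigma}=\Big\langle\frac{H'}{H^2}\Big\rangle_\parallel+2\Big\langle\frac{H'}{H^2}\Big\rangle_\perp+\frac23\big(\langle x\rangle_\parallel-\langle x\rangle_\perp\big).
$$
The first two terms are positive. For the third, (4.1) gives
$$
x(r)=\frac{\int_0^re^{N+k}\,b\,dr}{\int_0^re^{N+k}\,(6-b-E^2)\,dr}.
$$
The ratio of the two positive integrands is non-increasing, so $x$ is non-increasing.

The weights in the two averages differ by the factor $e^{V-W}$, which is also non-increasing. Chebyshev's integral inequality then gives
$$
\langle x\rangle_\parallel=\frac{\langle x\,e^{V-W}\rangle_\perp}{\langle e^{V-W}\rangle_\perp}\ge\langle x\rangle_\perp .
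$$
So the third term is non-negative. ∎

### 4.4 Effect of the chiral anomaly

**Result 4.** *For every $|\gamma|>1$ there are branes on which both $S_\parallel$ and $S_\perp$ have a kink. At the kink the corresponding c-function jumps downwards.*

The mechanism is a long throat in which the area element $e^k$ is almost constant. Rescale the coordinates so that $V_h=W_h=0$ and $e^N\simeq r$ at the horizon. This does not affect the existence of a kink, and it sets $\sigma_h=1$.

**Long throats.** Appendix A.3 constructs, for $|\gamma|>1$, a sequence of branes that converges on compact intervals of $r$. The limit is defined for all $r\ge0$ and satisfies
$$
0<k(\infty)<\infty,\qquad\chi\to0,\qquad e^{-V}\asymp r^{-1/4},\qquad e^{-W}\asymp r^{1/2}\qquad(r\to\infty). \tag{4.9}
$$

**A convexity condition.** Fix $R$ with $k(R)>0$ in the limit. Choose three slopes with equal spacing $\epsilon$,
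$$
1<\sigma_1<\sigma_2<\sigma_3<e^{k(R)}.
$$
Consider a brane far along the sequence, and suppose that $S_\parallel$ is differentiable everywhere. By (P1)–(P3), each $\sigma_i$ is the momentum of a least surface of some width $\ell_i$. Concavity gives
$$
\mathcal L_i\equiv2\int_{r_*}I_\parallel\,dr=S_\parallel(\ell_i)-\sigma_i\ell_i=\max_\ell\big[S_\parallel(\ell)-\sigma_i\ell\big].
$$
The last expression is convex in $\sigma_i$, so
$$
\mathcal L_1-2\mathcal L_2+\mathcal L_3\ge0 . \tag{4.10}
$$
The cutoff dependence cancels in this combination.

**Its violation.** Below, $M$ and $M'$ are constants independent of the member of the sequence. All three turning points lie in $r<R$, because $I_\parallel>0$ for $r\ge R$.

At a turning point $I_\parallel=0$. Together with $|\chi|<1$ this gives $|p_t|\le2\sigma e^{N(r_*)-W(r_*)}$. Since $a>1$,
$$
|p_t|\,e^{-N(r)}\le Me^{-(r-r_*)}\qquad(r\ge r_*).
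$$
It follows that the range $r<R$ contributes a bounded amount to each $\mathcal L_i$. For $r\ge R$, setting $p_t=0$ changes $I_\parallel$ by at most $|p_t|e^{-N}$, whose integral is also bounded.

The integrand at $p_t=0$ is strictly concave in $\sigma$:
$$
\partial_\sigma^2\left[e^{-W}\sqrt{e^{2k}-(1-\chi^2)\sigma^2}\right]\le-(1-\chi^2)\,e^{-W-k}.
$$
Therefore
$$
\mathcal L_1-2\mathcal L_2+\mathcal L_3\le M'-2\epsilon^2\int_R^\infty(1-\chi^2)\,e^{-W-k}\,dr . \tag{4.11}
$$
By (4.9) this integral diverges on the limiting solution. By Fatou's lemma it tends to infinity along the sequence. So (4.11) contradicts (4.10) on all sufficiently late branes.

On those branes $S_\parallel$ is concave but not differentiable, so its slope jumps downwards somewhere.

The fixed-time functional of [1] is covered by the same argument with $p_t$ and $\chi$ omitted. For $S_\perp$, omit them and replace $e^{-W}$ by $e^{-V}$. The integral in (4.11) still diverges, since $\int^\infty r^{-1/4}dr=\infty$. ∎

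## 5 Discussion

The inverted c-theorem holds for longitudinal strips in every static state of the model. Beyond that class it fails in two different ways.

The transverse failure needs neither charge nor anomaly. At strong field the IR geometry is close to $AdS_3\times\mathbb R^2$. A transverse strip then reaches its thermal slope, of order $BT$, at a width of order the magnetic length. This is far shorter than the thermal length, so $c_\perp$ becomes small. The longitudinal width grows enough to compensate, which is why $c_{\rm vol}$ still increases. Our sufficient condition $B/T^2\ge230^2$ is not optimal, and it lies far outside the range scanned in [1].

The longitudinal failure is caused by the anomaly, since Result 1 excludes it at $\gamma=0$. Outside their throats, the branes of Result 4 approach the extremal Reissner-Nordström solution, so they describe low temperatures and weak fields. Because $\partial_\ell S$ itself jumps, no continuous positive prefactor in place of $\ell^3$ restores the increase.

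We have not decided whether $c_\parallel$ always increases when $0<|\gamma|\le1$ and $\mu B\ne0$. The throat construction does not apply there, so $|\gamma|=1$ may be the exact threshold. As in [1], we have also taken the homogeneous branes as given, without examining their stability.

## A Details of the holographic model

### A.1 Monotonicity of dyonic branes

We show that $Q\equiv Q_\parallel>0$ on every static brane. By section 4.1, only the interval $(0,r_1)$ remains. There $\delta\ge H>0$ and $a>w>\frac23\delta$.

**Zeros of $Q$ require $\delta>3H$.** By (4.1) and (4.3),
$$
(\eta+3v)'+\theta(\eta+3v)=12-4b\ge0 .
$$
The combination is positive near the horizon, so $\eta>-3v=\delta-H$. Then (4.2) gives
$$
Q>\tfrac13(2\delta-H)(3H-\delta),
$$
which is non-negative for $H\le\delta\le3H$.

**Two positive quantities.** Define
$$
Y=2b-a\delta=\delta'+H\delta,\qquad D=\theta\eta-2E^2+\tfrac49\delta^2=-\eta'+\tfrac49\delta^2 .
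$$
From $a=\eta+\frac13H+\frac23\delta$ and $H'=aH-\frac13H^2-\frac23\delta^2$ we obtain
$$
a'=-D+\tfrac23Y+\tfrac13aH+\tfrac29\delta^2-\tfrac19H^2-\tfrac23H\delta . \tag{A.1}
$$
Now differentiate $Y$ and $D$, using
$$
2b'=\tfrac43(\delta-H)(Y+a\delta),\qquad2E^2=\theta\eta-D+\tfrac49\delta^2 .
$$
This gives
$$
\begin{aligned}
Y'+\left(a+\tfrac43H-\tfrac23\delta\right)Y&=\delta D+\delta\left[\tfrac43a\delta-\tfrac23aH-\tfrac29\delta^2+\tfrac19H^2+\tfrac23H\delta\right],\\
D'+(\theta+\eta+2H)D&=\left(\tfrac23\eta+\tfrac89\delta\right)Y+\tfrac49\delta^2(w+H)+\eta H\left[\tfrac{10}3a+\tfrac{14}9H-\tfrac23\delta\right].
\end{aligned}
$$
Both square brackets are positive on $(0,r_1)$. For the first, note that $\frac43a\delta-\frac23aH\ge\frac23a\delta>\frac49\delta^2$.

At the horizon, $Y\to b_h>0$ and $D\simeq r^{-2}$. If either function had a first zero, its derivative there would be strictly positive, which is impossible. Hence $Y,D>0$ on $(0,r_1)$.

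**Conclusion.** Differentiating $Q=aH-\frac13H^2-\frac23\delta^2+\frac23H\delta$ gives
$$
Q'=a'H+\left(a-\tfrac23H+\tfrac23\delta\right)H'+\left(\tfrac23H-\tfrac43\delta\right)(Y-H\delta).
$$
At a zero of $Q$ we have $H'=-\frac23H\delta$ and $aH=\frac13H^2+\frac23\delta(\delta-H)$. Substituting these and (A.1),
$$
Q'\big|_{Q=0}=-HD-\tfrac43(\delta-H)\,Y-\tfrac49\,\delta(\delta-H)(\delta-3H).
$$
All three terms are negative, because $\delta>3H$ at a zero. But $Q>0$ for $r\ge r_1$, so the last zero of $Q$ would have $Q'\ge0$. Thus $Q$ has no zero and is positive everywhere. ∎

### A.2 Neutral branes at strong field

Take regular static horizon data with $E=0$ and $0<b_h<3$. Equations (4.1) give $b\le b_h$ and $0<v\le w<a<\theta$. Also $\theta'+\theta^2=16-\frac43b$, so $\theta\le4\coth4r$. The solution therefore exists for all $r$.

The inequality $v'+\theta v\ge\frac43(3-b_h)$ keeps $v$ away from zero at large $r$. Hence $b$ decays exponentially, and $a,v,w\to1$ exponentially. The solution is a brane.

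As $b_h\to3$, these branes converge on compact intervals to BTZ$\times\mathbb R^2$, which has $v=0$ and $\delta=\sqrt3\tanh\sqrt3r$. Thus
$$
V_h-W_h=\int_0^\infty\delta\,dr\to\infty,
$$
while $Te^{-W_h}$ stays bounded by (4.7). Since $\sqrt B=(4b_h)^{1/4}e^{V_h}$, it follows that $B/T^2\to\infty$.

### A.3 Long throats for $|\gamma|>1$

We use three standard facts about an equilibrium of a smooth vector field [14].

- It has local centre and centre-stable manifolds, tangent to the corresponding eigenspaces.
- Near it, the flow is topologically conjugate to the product of the centre flow and a linear saddle.
- An orbit converging to it differs from an orbit on the centre manifold by exponentially small terms.

**The electric frame.** Choose the coframe in which $P=0$. Then (3.2) requires $\omega=-2\gamma\beta-\varpi$. Write $\varpi=-\gamma\beta(1-m)$ and eliminate $E^2$ with (3.3). The equations close on $X=(a,H,\delta,m,b)$:
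$$
\begin{aligned}
a'&=12-a^2-\tfrac73aH-\tfrac49(H^2-\delta^2)+b\left[2\gamma^2(1-m^2)-\tfrac43\gamma^2(1-m)^2-\tfrac23\right],\\
H'&=aH-\tfrac13H^2-\tfrac23\delta^2-4\gamma^2b\,m(1-m),\\
\delta'&=-(a+H)\delta+2b\left[1-\gamma^2(1-m^2)\right],\\
m'&=-2am+\tfrac23(H+2\delta),\\
b'&=\tfrac43(\delta-H)\,b .
\end{aligned}\tag{A.2}
$$
The regular horizons of [10] have $a=1/r+O(r)$, $H=\lambda r+O(r^3)$, $\delta=O(r)$ and $m=O(r^2)$. They form a smooth family with parameters $b_h$ and $\lambda=6-E_h^2-(1+\gamma^2)b_h$.

**Equilibria.** The point $X_5=(1,3,0,1,0)$ is a sink, with eigenvalues $-6,-4,-4,-4,-2$. On an orbit converging to it, $a,v,w\to1$ and $\varpi,\omega\to0$ exponentially. Such an orbit is asymptotically $AdS_5$.

The point $X_2=(2\sqrt3,0,0,0,0)$ describes $AdS_2\times\mathbb R^3$. Its eigenvalues are $-4\sqrt3,\,-4\sqrt3,\,-2\sqrt3,\,0,\,2\sqrt3$. Its unstable manifold lies in $b=\delta=0$. The branch with $H>0$ is the extremal Reissner-Nordström brane, which converges to $X_5$.

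On the centre manifold of $X_2$, eq. (A.2) gives
$$
\delta=\frac{1-\gamma^2}{\sqrt3}\,b+O(b^2),\quad m=O(b),\quad H=O(b^2),\quad
b'=-\frac{4(\gamma^2-1)}{3\sqrt3}\,b^2+O(b^3). \tag{A.3}
$$
For $|\gamma|>1$, a small positive $b$ therefore decays like $1/r$.

**A critical solution.** At $b_h=\lambda=0$ the solution is $a=2\sqrt3\coth2\sqrt3r$, with the other variables zero. It converges to $X_2$. Linearizing about it gives
$$
\partial_\lambda H=\frac{\sinh2\sqrt3r}{2\sqrt3}.
$$
So $\partial_\lambda X$ aligns with the unstable eigenvector at large $r$, and is transverse to the centre-stable manifold.

By the implicit function theorem, for each small $b_h>0$ there is a value $\lambda_*$ whose orbit lies on that manifold. Fix such a $b_h$. The hyperplane $b=0$ is invariant, so $b$ stays positive. By (A.3) this orbit converges to $X_2$, with
$$
b\simeq\frac{3\sqrt3}{4(\gamma^2-1)\,r},\qquad m=O(r^{-1}),\qquad H=O(r^{-2}). \tag{A.4}
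$$

**Nearby branes.** Let $\lambda_n\to\lambda_*$ from the side on which orbits leave $X_2$ towards $H>0$. The time they spend near $X_2$ tends to infinity, so their centre and stable coordinates tend to zero before they leave.

These orbits therefore pass arbitrarily close to a fixed point of the extremal Reissner-Nordström orbit. That point lies in the open basin of $X_5$. Hence for large $n$ they are asymptotically $AdS_5$. By section 3.2, each can be written in its rest frame and is a brane.

**The limit in the rest frame.** By (3.7), the normal-frame horizon data of these branes are bounded. Pass to a convergent subsequence. The limit is the critical solution in a normal frame, related to the electric frame by a rapidity $\zeta(r)$.

Mark normal-frame quantities with a hat. By (3.5),
$$
\hat H=2v+\tfrac12(a+w)-\tfrac14\left(\eta_+e^{2\zeta}+\eta_-e^{-2\zeta}\right).
$$
We have $\hat H\ge0$ as a limit of (3.7), and $\eta_\pm>0$. Together these bound $\zeta$ on compact intervals. So the limiting normal frame exists for all $r$, and the convergence holds on every compact interval.

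The condition $\hat\omega=\hat\varpi$ reads
$$
\zeta'=\left(\tfrac12\eta+\varpi\tanh\zeta\right)\sinh2\zeta+2\gamma\beta m .
$$
By (A.4), the bracket tends to $\sqrt3$ uniformly in $\zeta$, and the last term is $O(r^{-3/2})$. If $|\zeta|$ exceeded a large multiple of $r^{-3/2}$ at some large radius, it would obey $|\zeta|'\ge\sinh2|\zeta|$ from then on and blow up at finite $r$. Thus $\zeta=O(r^{-3/2})$, and
$$
\hat H=H-\tfrac12\eta(\cosh2\zeta-1)-\varpi\sinh2\zeta=O(r^{-2}).
$$
So $k=\int_0^r\hat H\,dr$ has a finite limit.

This limit is positive. Otherwise $\hat H\equiv0$, and (3.4) would force $\hat\delta\equiv0$ and $v\equiv0$, contradicting the decay of $b$.

Next, $\chi'=-2\hat\varpi-\hat\eta\chi$, with $\hat\varpi\to0$ and $\hat\eta\to2\sqrt3$. Hence $\chi\to0$. Finally, $b=b_he^{-4V}$ and (A.4) give $e^{-V}\asymp r^{-1/4}$, and so $e^{-W}=e^{2V-k}\asymp r^{1/2}$. This establishes (4.9). ∎

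## References

[1] C. Cartwright and M. Kaminski, *Inverted c-functions in thermal states*, JHEP 01 (2022) 161, arXiv:2107.12409.

[2] H. Casini and M. Huerta, *A finite entanglement entropy and the c-theorem*, arXiv:hep-th/0405111.

[3] R. C. Myers and A. Singh, *Comments on holographic entanglement entropy and RG flows*, arXiv:1202.2068.

[4] C.-S. Chu and D. Giataganas, *c-Theorem for anisotropic RG flows from holographic entanglement entropy*, arXiv:1906.09620.

[5] R. Liu and F. Simovic, *Holographic entanglement entropy in quadratic gravity*, arXiv:2612.39470.

[6] M. Ghasemi and S. Parvizi, *Constraints on anisotropic RG flows from holographic entanglement entropy*, arXiv:1907.01546; I. Ya. Aref'eva, A. Patrushev and P. Slepov, *Holographic entanglement entropy in anisotropic background with confinement-deconfinement phase transition*, arXiv:2003.05847.

[7] X. Chen, X. Ji, X.-X. Ju, W.-P. Li and Y.-W. Sun, *Long-range multipartite entanglement in holographic gapless systems*, arXiv:2608.09056.

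[8] T. Albash, C. V. Johnson and S. MacDonald, *Entanglement entropy of magnetic electron stars*, arXiv:1504.02067; M.-M. Sun, M.-L. Tian and Z.-R. Zhu, *Holographic entanglement entropy under external magnetic field from the EMD model*, arXiv:2605.17438.

[9] E. D'Hoker and P. Kraus, *Magnetic brane solutions in AdS*, arXiv:0908.3875.

[10] E. D'Hoker and P. Kraus, *Charged magnetic brane solutions in AdS$_5$ and the fate of the third law of thermodynamics*, arXiv:0911.4518.

[11] S. Ryu and T. Takayanagi, *Aspects of holographic entanglement entropy*, arXiv:hep-th/0605073.

[12] V. E. Hubeny, M. Rangamani and T. Takayanagi, *A covariant holographic entanglement entropy proposal*, arXiv:0705.0016.

[13] A. C. Wall, *Maximin surfaces, and the strong subadditivity of the covariant holographic entanglement entropy*, arXiv:1211.3494.

[14] A. Vanderbauwhede, *Centre manifolds, normal forms and elementary bifurcations*, Dynamics Reported 2 (1989) 89; Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, Springer, chapter 5.
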